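\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[nointegrals]{wasysym}
\usepackage{hyperref}

\def\proclaim#1{\par\vskip0.5em\noindent{\bf #1}\ \ \it}
\def\endproclaim{\par\vskip0.5em\rm}
\def\demo#1{\par\vskip0.5em\noindent{\bf #1}\ \ }
\def\bul{\par\smallskip\noindent$\bullet$\ \ }
\def\Par#1{\par\smallskip\noindent\P#1\ \ }
\def\done{\ \ \mbox{\CheckedBox}}
\def\g{\gamma}
\def\v{\varphi}
\def\Om{\Omega}
\def\T{\widehat T}
\def\ttau{\widehat\tau}
\def\E{\mathbb E}

\begin{document}

\title{A short proof of tied-down renewal mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aaronson and Sera that a pointwise
dual ergodic transformation with a regularly varying return sequence and a
generalized local limit set is tied-down renewal mixing. Fatou's lemma gives
a lower bound, in the periodic and aperiodic cases at once. The theorem
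follows on applying this bound to a test function $g$ and to $1-g$.
\end{abstract}

\maketitle

\section*{\S0 Introduction}

Throughout, $(X,m,T)$ is a measure preserving transformation ({\tt MPT}) of a
$\sigma$-finite, non-atomic, Polish measure space. We write
$$m(f):=\int_Xf\,dm,\qquad S_n(f):=\sum_{i=0}^{n-1}f\circ T^i,$$
$\mathcal F_+$ for the sets of finite, positive measure, and $L^1_+$ for the
non-negative $f\in L^1(m)$ with $m(f)>0$. The {\it transfer operator} $\T$ is
determined by $m(w\,\T h)=m(h\cdot w\circ T)$ for $h\in L^1(m)$ and
$w\in L^\infty(m)$.

One calls $T$ {\it pointwise dual ergodic} ({\tt PDE}), with {\it return
sequence} $a(n)$, if
\begin{equation}\tag{{\tt PDE}}\label{PDE}
\frac1{a(N)}\sum_{n=1}^{N}\T^nh\xrightarrow[N\to\infty]{}m(h)
\quad\text{a.e.}\quad\forall\ h\in L^1(m).
\end{equation}
Such a $T$ is conservative and ergodic. Our return sequences will be
$\g$-regularly varying with $0<\g<1$. We fix an asymptotic inverse $a^{-1}$ of
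$a$ and a positive sequence $u(n)\sim\g a(n)/n$.

\subsection*{Distributional limits}

Let $Z_\g$ be the positive stable random variable with
$\E(e^{-sZ_\g})=\exp(-s^\g/\Gamma(1+\g))$, and let $f_{Z_\g}$ be its continuous
density. The Mittag-Leffler variable $Y_\g:=Z_\g^{-\g}$ has mean $1$
(\cite[XIII.8]{Feller}). It is the distributional limit of $S_n(f)/a(n)$ for
$f\in L^1_+$ with $m(f)=1$ (\cite{DK}, \cite[Ch.~3]{IET}).

The limit in this paper is its size-biased version $W_\g$, defined by
$\E(g(W_\g))=\E(Y_\g g(Y_\g))$. By a change of variable, $W_\g$ has the
probability density
$$w_\g(y)=\tfrac1\g\,y^{-1/\g}f_{Z_\g}(y^{-1/\g})\qquad(y>0).$$

\subsection*{Tied-down renewal mixing}

Let $C_B(\mathbb R_+)$ denote the bounded functions on $[0,\infty)$ which are
continuous on $(0,\infty)$. Following \cite{AS}, we say that $T$ is
(conditionally) {\it tied-down renewal mixing} if, for each
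$C\in\mathcal F_+$, $g\in C_B(\mathbb R_+)$ and $f\in L^1_+$, a.e.\ on $X$,
\begin{equation}\tag{$\bigstar$}\label{TD}
\frac1{a(N)}\sum_{n=1}^N\Big|\T^n\big(1_C\,g(\tfrac{S_n(f)}{a(n)})\big)
-m(C)\,\E\big(g(m(f)W_\g)\big)u(n)\Big|\xrightarrow[N\to\infty]{}0.
\end{equation}
The case $g\equiv1$ is conditional rational weak mixing.

\subsection*{Return time process}

Let $\Om\in\mathcal F_+$. Multiplying $m$ by a constant divides $a$ by that
constant and leaves $\T$ unchanged, so it only rescales the test function in
\eqref{TD}. We therefore normalize $m(\Om)=1$.

Let $\v:\Om\to\mathbb N$ be the first return time to $\Om$. The induced map
$\tau:=T^{\v}$ preserves $m|_\Om$, and we denote its transfer operator by
$\ttau$. The $k$th return occurs at time
$\v_k:=\sum_{i=0}^{k-1}\v\circ\tau^i$, with $\v_0:=0$. The Darling-Kac
theorem gives $\v_k/a^{-1}(k)\to Z_\g$ in distribution, which fixes the
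norming in the next definition.

\subsection*{Local limit sets}

Let $\alpha$ be a countable partition of $\Om$ which is a one-sided generator
for $\tau$. Its {\it cylinders} are the atoms of the partitions
$\bigvee_{i=0}^{r-1}\tau^{-i}\alpha$ ($r\ge1$).

The set $\Om$ is a {\it generalized local limit} ({\tt GLL}) {\it set} if there
are such an $\alpha$ and coprime integers $p\ge1$ and $\xi$ with the following
property. For each cylinder $A$, at a.e.\ point of $\Om$,
\begin{equation}\tag{{\tt LLT}}\label{LLT}
a^{-1}(k)\,\ttau^k1_{A\cap[\v_k=l]}-p\,m(A)f_{Z_\g}(x)\,1_{p\mathbb Z}(l-k\xi)
\longrightarrow0
\end{equation}
whenever $k,l\to\infty$ with $l/a^{-1}(k)\to x\in(0,\infty)$.

This is the lattice local limit theorem of \cite{AS} for a one-point interval,
so a {\tt GLL} set in the sense of that paper is one in ours. The aperiodic
case is $p=1$. In the periodic case $p$ is the period and $\xi$ the drift, and
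coprimality is the condition that they generate $\mathbb Z$.

\section*{\S1 Results \& examples}

\subsection*{Tied-down renewal mixing}

We reprove the main result of Aaronson and Sera \cite{AS}.

\proclaim{Theorem A}
Let $(X,m,T)$ be a pointwise dual ergodic {\tt MPT} whose return sequence is
$\g$-regularly varying, $0<\g<1$. If $T$ has a {\tt GLL} set, then \eqref{TD}
holds a.e.\ on $X$ for each $C\in\mathcal F_+$, $g\in C_B(\mathbb R_+)$ and
$f\in L^1_+$.
\endproclaim

The proof is in \S2. It uses no result of \cite{AS}.

\subsection*{Earlier proofs}

The plan of combining a lower bound from a local limit theorem with a known
Ces\`aro limit is due to Garsia and Lamperti \cite{GL}. It was carried over to
transformations in \cite[\S9]{RatWM} and \cite[Proposition 3.1]{AN}, for
$g\equiv1$ and $p=1$, and then to Theorem A in \cite[\S2]{AS}. A functional
version for transformations with Gibbs-Markov sets is in \cite{AS2}. We follow
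the same plan.

In \cite{AS} the lower bound is obtained on $\Om$ from truncated Riemann sums,
for smooth test functions and a norming sequence with regular increments. The
period is handled by a variation estimate and an equidistribution lemma for
compact groups. The passage to \eqref{TD} then uses the theory of convergence
off small sets of integers from \cite{RatWM}, a hereditary ring, and Egorov's
theorem. Three observations replace these steps.

\bul Round $ya(n)$ up to the next integer in the residue class allowed by
\eqref{LLT}. The sum over the number of returns then dominates an integral in
$y$ whose integrand converges pointwise, and Fatou's lemma applies. The period
cancels.

\bul One identity, Kac's formula, extends both the lower bound and the class
of initial densities from $\Om$ to $X$.

\bul Only the negative part of the error in \eqref{TD} has to be estimated, and
this part behaves well under approximation from below. The positive part is
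then controlled by \eqref{PDE}, as in Scheff\'e's lemma \cite{Scheffe}.

\smallskip
The individual devices are classical. Decomposing orbits at the first or last
visit to $\Om$ is standard (see e.g.\ \cite{TZ}, \cite[\S10]{MT}), and the tail
supremum in \P3 of \S2 is the device of Maker's ergodic theorem \cite{Maker}.
Lower approximation is also used, together with small sets, in the proof of
\cite[Proposition 0]{RatWM}.

\subsection*{Examples}

By \cite[Theorem B]{AS}, a weakly mixing $T$ with return sequence as above has
a {\tt GLL} set if it induces a mixing Gibbs-Markov or {\tt AFU} map whose
partition determines the return time. This covers the intermittent interval
maps of \cite[\S1]{AS} with $0<\g<1$.

Periods already occur for independent return times. If these take only odd
values, then $\v_k\equiv k\pmod2$, although $T$ may well be exact.

\section*{\S2 Proof of Theorem A}

\demo{Opening Remark}
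Let $\Om$ be a {\tt GLL} set with $m(\Om)=1$, and put
$$\Om_j:=\Om\cap[\v>j]\quad(j\ge0),\qquad s_n:=\sum_{i=1}^n1_\Om\circ T^i.$$
Besides \eqref{PDE} and \eqref{LLT}, we need the following textbook facts.

\bul The operator $\T$ extends to non-negative measurable functions by monotone
convergence. It satisfies $\T^j(v\cdot w\circ T^j)=w\,\T^jv$ and Fatou's
inequality $\varliminf_n\T^jv_n\ge\T^j(\varliminf_nv_n)$.

\bul {\it Kac's formula} (see \cite[\S1.5]{IET}, \cite{TZ}). Since $T$ is
conservative and ergodic, $m(B)=\sum_{j\ge0}m(\Om_j\cap T^{-j}B)$ for every
measurable $B$. Equivalently,
\begin{equation}\tag{{\tt K}}\label{K}
\sum_{j\ge0}\T^j1_{\Om_j}=1\quad\text{a.e.\ on }X.
\end{equation}

\bul {\it Hopf's ratio ergodic theorem} (\cite[\S2.2]{IET}). For $f\in L^1_+$,
a.e., $s_n\to\infty$ and $S_n(f)\sim m(f)s_n$.

\bul {\it Regular variation} (\cite[\S1.5]{BGT}). We have $a(n+1)\sim a(n)$,
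$u(n+1)\sim u(n)$ and $\sum_{n=1}^Nu(n)\sim a(N)$. If $k_n\sim ya(n)$ with
$y>0$, then $a^{-1}(k_n)\sim y^{1/\g}n$.

\proclaim{Lemma 2.1}
If $A$ is a cylinder and $0\le g\in C_B(\mathbb R_+)$, then
$$\varliminf_{n\to\infty}\frac1{u(n)}\T^n\big(1_A\,g(\tfrac{s_n}{a(n)})\big)
\ge m(A)\,\E(g(W_\g))\quad\text{a.e.\ on }X.$$
\endproclaim

\demo{Proof}
Put $P_k(l):=\ttau^k1_{A\cap[\v_k=l]}$, extended by zero off $\Om$. This
vanishes for $l<0$. For $l\ge0$ it equals $\T^l1_{A\cap[\v_k=l]}$, because
$\tau^k=T^l$ on $[\v_k=l]$.

The points of $A$ for which $s_n=k$, and whose last visit to $\Om$ during
$[0,n]$ is at time $n-j$, form the set
$A\cap[\v_k=n-j]\cap T^{-(n-j)}\Om_j$. Summing over $j$ and $k$ gives
$$\frac1{u(n)}\T^n\big(1_A\,g(\tfrac{s_n}{a(n)})\big)
=\sum_{j\ge0}\T^j(1_{\Om_j}V_{n,j}),$$
where
$$V_{n,j}:=\frac1{u(n)}\sum_{k\ge0}g(\tfrac k{a(n)})P_k(n-j).$$
By Fatou's inequality and \eqref{K}, it is enough to show that for each $j$,
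\begin{equation}\tag{$\clubsuit$}\label{V}
\varliminf_{n\to\infty}V_{n,j}\ge m(A)\,\E(g(W_\g))\quad\text{a.e.\ on }\Om.
\end{equation}

Fix $j$ and a point of $\Om$ at which \eqref{LLT} holds for $A$. For $y>0$, let
$k_n=k_n(y)$ be the least integer with
$$k_n\ge ya(n)\qquad\&\qquad k_n\xi\equiv n-j\pmod p.$$
As $\xi$ and $p$ are coprime, $k_n$ exists and $0\le k_n-ya(n)<p$. So the
function $y\mapsto k_n(y)$ takes each value on a set of length at most
$p/a(n)$, whence
$$V_{n,j}\ge\int_0^\infty g\big(\tfrac{k_n(y)}{a(n)}\big)\,
\frac{a(n)}{p\,u(n)}\,P_{k_n(y)}(n-j)\,dy.$$
For fixed $y$, we have $k_n/a(n)\to y$ and $a^{-1}(k_n)\sim y^{1/\g}n$. Thus
\eqref{LLT} applies with $x=y^{-1/\g}$, and
\begin{align*}
\frac{a(n)}{p\,u(n)}P_{k_n}(n-j)
&=\frac{a(n)}{u(n)a^{-1}(k_n)}\cdot\frac{a^{-1}(k_n)P_{k_n}(n-j)}p\\
&\xrightarrow[n\to\infty]{}\frac1{\g y^{1/\g}}\cdot m(A)f_{Z_\g}(y^{-1/\g})
=m(A)w_\g(y).
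\end{align*}
The integrand is non-negative and tends to $m(A)g(y)w_\g(y)$, so Fatou's lemma
gives \eqref{V}.\done

\medskip
Now fix $f\in L^1_+$ and write $\lambda:=m(f)$. For $h\in L^1(m)$ and
$g\in C_B(\mathbb R_+)$, define the {\it error} and the {\it deficit} by
\begin{align*}
e_n(h,g)&:=\T^n\big(h\,g(\tfrac{S_n(f)}{a(n)})\big)
-m(h)\,\E(g(\lambda W_\g))\,u(n),\\
D(h,g)&:=\varlimsup_{N\to\infty}\frac1{a(N)}\sum_{n=1}^Ne_n(h,g)^-,
\end{align*}
where $t^-:=\max(-t,0)$. Note that $e_n$ is bilinear.

\proclaim{Lemma 2.2}
If $h\ge0$ and $g\ge0$, then $D(h,g)=0$ a.e.
\endproclaim

\demo{Proof}
\Par1 {\it We may assume that $g$ has compact support in $(0,\infty)$.}

If $0\le\tilde g\le g$, then positivity of $\T$ gives
$$D(h,g)\le D(h,\tilde g)+m(h)\,\E\big((g-\tilde g)(\lambda W_\g)\big).$$
Since $W_\g>0$ a.s., the last term can be made arbitrarily small with
$\tilde g$ continuous and compactly supported in $(0,\infty)$.

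\Par2 {\it We may assume that $h=\T^i1_A$, with $i\ge0$ and $A$ a cylinder.}

The deficit is subadditive and positively homogeneous in $h$, and by
\eqref{PDE},
$$D(h,g)\le D(\tilde h,g)+2\|g\|_\infty\|h-\tilde h\|_1\quad\text{a.e.}$$
So the $h\ge0$ with $D(h,g)=0$ a.e.\ form a closed convex cone in $L^1(m)$.
Multiplying \eqref{K} by $h$ gives
$$h=\sum_{i\ge0}\T^ih_i,\qquad h_i:=1_{\Om_i}\,h\circ T^i\ge0,$$
and the series converges in $L^1(m)$. Each $h_i$ is integrable and supported on
$\Om$. As $\alpha$ generates, $h_i$ is an $L^1$-limit of non-negative linear
combinations of indicators of cylinders. Hence the functions $\T^i1_A$ generate
a dense subcone of $\{h\in L^1(m):h\ge0\}$.

\Par3 {\it Proof for such $g$ and $h$.}

Put
$$G_n:=g(\tfrac{S_n(f)}{a(n)}),\qquad H_n:=g(\tfrac{\lambda s_n}{a(n)}),\qquad
\delta_K:=1_A\sup_{n\ge K}|G_n\circ T^i-H_{n+i}|.$$
By Hopf's theorem, $S_n(f)\circ T^i/a(n)\sim\lambda s_{n+i}/a(n+i)$ a.e. Since
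$t\mapsto g(e^t)$ is uniformly continuous, $\delta_K\to0$ a.e., and so
$m(\delta_K)\to0$ by dominated convergence. For $n\ge K$,
$$\T^n(hG_n)=\T^{n+i}(1_A\,G_n\circ T^i)
\ge\T^{n+i}(1_AH_{n+i})-\T^{n+i}\delta_K.$$
Apply Lemma 2.1 to $g(\lambda\,\cdot)$. As $m(h)=m(A)$ and $u(n+i)\sim u(n)$,
we obtain
$$e_n(h,g)^-\le\T^n(\T^i\delta_K)+o(u(n))\quad\text{a.e.}$$
By \eqref{PDE}, $D(h,g)\le m(\delta_K)$ a.e. Let $K\to\infty$.\done

\demo{Proof of Theorem A: finish}
Let $h=1_C$. By linearity we may assume that $0\le g\le1$. Write
$e_n:=e_n(h,g)$ and $\tilde e_n:=e_n(h,1-g)$, so that
$e_n+\tilde e_n=\T^nh-m(h)u(n)$. Since $|t|=t+2t^-$,
$$|e_n|\le|e_n|+|\tilde e_n|=\big(\T^nh-m(h)u(n)\big)+2e_n^-+2\tilde e_n^{\,-}.$$
Sum over $n\le N$ and divide by $a(N)$. The first term on the right contributes
$o(1)$ a.e.\ by \eqref{PDE}, and the other two do so by Lemma 2.2. This is
\eqref{TD}.\done

\subsection*{Remarks about the proof}\

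\smallskip\noindent(i) The proof gives \eqref{TD} with $1_C$ replaced by any
$h\in L^1(m)$. It uses only the lower estimate in \eqref{LLT}.

\smallskip\noindent(ii) If $\T$ is realized by a Markov kernel, then for given
$C$ and $f$ one null set serves for all $g$. Indeed, in \P1 the function
$\tilde g$ can be taken from the countable family of piecewise linear functions
with rational vertices.

\smallskip\noindent(iii) The rounding in Lemma 2.1 relies on the return times
being integers. We do not treat the semiflows of \cite[\S5]{AS}, where the
equidistribution lemma is applied to an irrational rotation.

\end{document}
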